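\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sg}{\operatorname{Sing}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{voi}[thm]{}

\begin{document}
\title{Algorithmic equiresolution over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Hironaka's theorem \cite{Hir} resolves the singularities of a variety in characteristic zero, and its algorithmic versions (\cite{EV}, \cite{BM}, \cite{W}, \cite{Kol}) prescribe each center to be blown up. With an algorithm fixed, one may ask over which parts of the parameter scheme of a family the resolutions of the members fit together.

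Encinas, Nobile and Villamayor \cite{ENV} attach to each member a discrete invariant $\tau$. For proper families over a smooth base they prove that $\tau$ is constant exactly when the algorithmic centers of the total space are smooth over the base. They deduce a stratification of the Hilbert scheme, which is universal for reduced parameter schemes only.

Nobile \cite{N1} treats infinitesimal families, for a version of the algorithm of \cite{EV} that he calls the VW-algorithm. His main theorem attaches to a basic object $B$ over an artinian local ring a number, written here $e_N(B)$, and liftings of the first $e_N(B)$ centers of the fiber. These are functorial for change of the ring and for \'etale morphisms. In \cite{N2} a family over any scheme is called equisolvable if all its infinitesimal restrictions are, and this notion is compared with the earlier ones when the base is regular. The paper \cite{N3} proposes a variant of the algorithm better suited to nilpotents. Among the questions left open in \cite{N1} are a stratification of the Hilbert scheme that is universal for all parameter schemes, the behavior of the resulting functors of Artin rings, and the use of a general algorithm.

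We answer the first two questions and give a partial answer to the third. The starting point is that each algorithmic center has a scheme-theoretic version, which exists whether or not the family is equisolvable and commutes with every base change. The only obstruction to equiresolution is then flatness.

\begin{thm}\label{T:main}
Let $S$ be any noetherian $\bQ$-scheme. To each $S$-basic object $B=B_0=(W\to S,I,b,E)$ one can attach a finite list $\cK(B)=(K_0,K_1,\dots)$, where $K_j$ is a non-empty closed subscheme of the underlying scheme $W_j$ of a transform $B_j$, with the following properties.

{\rm (i)} If $K_j$ is flat over $S$, then it is a permissible center for $B_j$, and $B_{j+1}$ is the corresponding transform. The list stops exactly when a non-flat term is reached or $\sg(B_j)=\emptyset$. Over a field, $\cK(B)$ is the list of centers of the VW-algorithm.

{\rm (ii)} Let $B'$ be the pull-back of $B$ by any base change $S'\to S$ followed by a smooth morphism $W'\to W\times_SS'$. Then the pull-back of $\cK(B)$, with its empty terms omitted, is an initial segment of $\cK(B')$.

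{\rm (iii)} If $S$ is the spectrum of an artinian local ring, the first $e_N(B)$ terms are flat and are the centers of \cite{N1}. All the terms are flat if and only if $B$ is algorithmically equisolvable in the sense of \cite{N1}.
\end{thm}

We write $e(B)$ for the number of flat terms, and call $B$ \emph{equisolvable} if every term is flat. By (iii), the main theorem of \cite{N1} is contained in this one, and $e(B)\ge e_N(B)$. Our second result is that equisolvability is a representable condition.

\begin{thm}\label{T:rep}
{\rm (i)} Let $B$ be a basic object over an artinian local $\bQ$-algebra $A$, whose fiber is resolved by the algorithm in $\ell$ steps. There are ideals $\mathfrak a_1\subseteq\dots\subseteq\mathfrak a_\ell$ of $A$ such that, for every homomorphism $A\to A'$ of artinian local rings, $e(B_{A'})\ge j$ if and only if $\mathfrak a_jA'=0$.

{\rm (ii)} Let $B$ be an $S$-basic object with $\sg(B)$ proper over $S$. Then $\tau$ takes finitely many values, and its level sets carry unique structures of locally closed subschemes $S_\tau\subseteq S$ with this property: for every noetherian $S$-scheme $S'$, the object $B_{S'}$ is equisolvable if and only if $S'\to S$ factors through $\coprod S_\tau$.

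{\rm (iii)} If in {\rm (ii)} $S$ is reduced, then $B$ is equisolvable if and only if $\tau$ is locally constant.
\end{thm}

This gives the stratification of the Hilbert scheme (Corollary \ref{C:hilb}). Its nilpotents cannot be ignored, since already for plane curves the strata satisfy Murphy's law. Equisolvability of a family of subschemes also turns out to be independent of the embedding, and it defines a closed subfunctor of the deformation functor (Corollary \ref{C:def}). For curves on surfaces, results of this kind are due to Wahl \cite{Wa} and Greuel--Lossen \cite{GL}. The relative principalization of \cite{ATW} has a different aim: it allows the base to be modified and produces logarithmically smooth families.

One would like the same theorems for every algorithm that behaves well over smooth bases. Call a principalization algorithm \emph{admissible} if it is functorial and the theorem of \cite{ENV} quoted above holds for it (Definition \ref{D:adm}). In this generality the hope fails, and one can say exactly how far the smooth theory extends.

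\begin{thm}\label{T:other}
{\rm (i)} For every admissible algorithm, a projective family of ideals with constant $\tau$ over a seminormal variety has a fiberwise resolution.

{\rm (ii)} If a variety $\Sigma$ over $\bQ$ is not seminormal, then the conclusion of {\rm (i)} fails for some admissible algorithm and some family over an open subscheme of $\Sigma$.

{\rm (iii)} For some admissible algorithm there are two projective families with constant $\tau$, over a neighborhood of $0$ in $\Spec\bQ[t]$, which are equal modulo $t^2$ while their fiberwise resolutions differ modulo $t^2$.
\end{thm}

For the algorithm in (iii), no choice of centers for infinitesimal deformations can be compatible with equiresolution over smooth curves. There is one limitation. The ``good algorithms'' of \cite{ENV} are defined by a list of axioms, on a larger class of excellent schemes. Admissibility is the conclusion drawn there from those axioms, and we do not claim that our examples satisfy the list itself.

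The auxiliary ideals that we use are those of \cite{EV}, \cite{W} and \cite{N1}. The glueing lemma is W{\l}odarczyk's, adapted to artinian rings in \cite{N1}. The device of running the algorithm on a disjoint union of charts is taken from \cite{Kol}. Sections \ref{S:alg} and \ref{S:hom} present these tools over a general base. Theorem \ref{T:main} is proved in Section \ref{S:eq} and Theorem \ref{T:rep} in Section \ref{S:rep}. Section \ref{S:var} contains the applications, and Section \ref{S:other} proves Theorem \ref{T:other}. Two lemmas on flatness are placed in an appendix.

\section{The algorithm}\label{S:alg}

\begin{voi}\emph{Terminology.}
Base schemes are noetherian $\bQ$-schemes. A variety is a reduced separated scheme of finite type over a field of characteristic zero. The morphism $W\to S$ is smooth, separated, of finite type and of pure relative dimension $d$. \emph{Coordinates} are $d$ functions on an open set that define an \'etale morphism to $\bA^d_S$.

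We write $\cV(I)$ for the subscheme defined by a coherent ideal $I$, and $I(C)$ for the ideal of a closed subscheme $C$. The symbol $\nu_x(I)$ denotes the order at $x$ of the restriction of $I$ \emph{to the fiber} through $x$. The ideal $\Delta I$ is generated by $I$ and its images under $S$-derivations. Its formation commutes with base change and smooth pull-back. The support of $\cV(\Delta^{c-1}I)$ is $\{\nu_x(I)\ge c\}$. If $C$ is locally defined by some of the coordinates, Taylor expansion gives
\begin{equation}\label{E:taylor}
C\subseteq\cV(\Delta^{c-1}I)\iff I\subseteq I(C)^c.
\end{equation}
\end{voi}

\begin{voi}\emph{Basic objects.}
An $S$-basic object $B=(W\to S,I,b,E)$ consists of a coherent ideal $I$, an integer $b\ge1$, and a finite list $E$ of divisors with \emph{normal crossings}. This means that, near each point, the members of $E$ through it are defined by distinct coordinates of one system. Empty members are allowed. Unlike \cite{N1}, we allow $I$ to vanish on components of fibers, as this simplifies the induction. We put $\sg(B)=\{\nu_x(I)\ge b\}$.

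A closed subscheme $C$ has normal crossings with $E$ if it is locally defined by some members of such a coordinate system. As in \cite[4.2]{N1}, it is a \emph{permissible center} if moreover $I\subseteq I(C)^\mu$ near each $x\in C$, where $\mu$ is the order of $I$ at the generic point of the component through $x$ of the fiber of $C$, and $\mu\ge b$. (If $\mu=\infty$, this means $I=0$ near $x$.)

Let $W_1$ be the blowing-up of $C$, with exceptional divisor $F$. The transform of $B$ has ideal $I(F)^{-b}I\cO_{W_1}$, and its list consists of the strict transforms of the members of $E$, followed by $F$. These operations commute with base change and smooth pull-back, as one sees in coordinates. Blowing up a connected component of $W$ deletes it.
\end{voi}

\begin{voi}\label{V:round}\emph{Rounds.}
Suppose that $I$ vanishes on no component of a fiber. Along the sequences $B_0\leftarrow B_1\leftarrow\cdots$ that we consider, there are factorizations
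$$I_j=N_j\bar I_j,\qquad N_j=\prod_{H\in E_j}I(H)^{a_H},$$
with $a_H$ locally constant on $H$. We start from $\bar I_0=I$. Let $c_j$ be the maximum of $\nu_x(\bar I_j)$ on $\sg(B_j)$. The $j$-th center $C$ will satisfy $\bar I_j\subseteq I(C)^{c_j}$, and we set
$$\bar I_{j+1}=I(F)^{-c_j}\bar I_j\cO_{W_{j+1}},\qquad a_F=c_j-b+\sum_{H\supseteq C}a_H,$$
the second formula being read locally on $C$.

Suppose $c_j>0$, and let $r$ be the least index with $c_r=c_j$. Let $E_j^-$ consist of the strict transforms of the members of $E_r$, and let $E_j^+$ consist of the other members of $E_j$. Let $n_j$ be the largest number of members of $E_j^-$ through a point of $\sg(B_j)$ where $\bar I_j$ has order $c_j$. Let $M_j$ be the closed set where both maxima are attained. A \emph{round} is a maximal run of indices on which $(c_j,n_j)$ is constant.

Suppose $c_j=0$. For $x\in\sg(B_j)$, consider the sets of members of $E_j$ through $x$, with positions $i_1>\dots>i_p$ in the list, whose exponents have sum $a\ge b$. Let $\Gamma(x)$ be the lexicographic maximum of $(-p,a,i_1,\dots,i_p)$ over these sets. The locus where $\Gamma$ is maximal is open and closed in an intersection of members of $E_j$. With that scheme structure it is a permissible center, the \emph{monomial center}.
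\end{voi}

\begin{voi}\label{V:chart}\emph{Charts and inductive objects.}
Let a round begin at the index $s$, and write $c,n,M$ for $c_s,n_s,M_s$. The set $\Theta$ of members of $E_s^-$ through a point of $M$ is locally constant on $M$. Let $U\subseteq W_s$ be an open set on whose intersection with $M$ it is constant. Put
$$(J',c')=\begin{cases}(\bar I_s,\ c)&\text{if }c\ge b,\\ (\bar I_s^{\,b-c}+N_s^{\,c},\ c(b-c))&\text{if }c<b,\end{cases}$$
and define on $U$
$$J=J'+\sum_{H\in\Theta}I(H)^{c'},\qquad \cT=\Delta^{c'-1}J,\qquad \cH=\sum_{i=0}^{c'-1}(\Delta^iJ)\,\cT^i.$$
The support of $\cV(\cT)$ is $M\cap U$, and $I(H)\subseteq\cT$ for $H\in\Theta$.

A \emph{chart} is such an open set together with $u\in\cT(U)$ having the following property: at each point of $Z=\cV(u)$, the function $u$ and equations of the members of $E_s^+$ through that point are part of a coordinate system. The \emph{inductive object} of the chart is
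$$B^*=\Bigl(Z\to S,\ \sum_{i=0}^{c'-1}(\Delta^i\cH)^{c'!/(c'-i)}\cO_Z,\ c'!,\ E^*\Bigr).$$
Here $E^*$ is obtained from $E_s$ by intersecting the members of $E^+_s$ with $Z$ and replacing the others by $\emptyset$. We put $\cT_0=\cT$. After blowing up a center contained in $\cV(\cT_i)$, we put $\cT_{i+1}=I(F)^{-1}\cT_i\cO$.
\end{voi}

\begin{voi}\label{V:field}\emph{The algorithm over a field.}
When $S$ is the spectrum of a field, the following facts are known. See \cite{EV}, \cite[\S2]{W}, and \cite[2.7--2.10, 5.4, 6.8--6.13, 7.4, 8.4]{N1}.

(F1) Blowing up centers contained in $M_j$ does not increase $(c_j,n_j)$ in the lexicographic order. Blowing up the monomial center keeps $c_j=0$ and lowers $\max\Gamma$.

(F2) Every closed point of $M$ lies in a chart.

(F3) The centers of a permissible sequence $B^*\leftarrow\dots\leftarrow B_i^*$ define a permissible sequence of $B_s$ over $U$. The set $\sg(B_i^*)$ consists of the points of $\sg(B_{s+i})$ over $U$ at which $\bar I_{s+i}$ has order $c$ and through which $n$ members of $E^-$ pass. It is contained in $\cV(\cT_i)$.

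During a round, the VW-algorithm blows up the algorithmic centers of the inductive objects of the charts. When $c_j=0$ it blows up monomial centers. We extend it to arbitrary $I$ by first deleting the components of $W$ on which $I=0$, and counting indices as in \ref{V:round} from then on. For $B^*$, these components are the components of $M$ of codimension one. So this convention includes the rule of \cite{N1} that such components are blown up first.
\end{voi}

\begin{voi}\label{V:label}\emph{Labels.}
A center consisting of deleted components has label $\infty$. A monomial center has label $\max\Gamma$. A center in a round has label $(c,n,\lambda)$, where $\lambda$ is its label for the inductive object. Up to normalization, these are the maxima of the resolution functions.

Order labels of the same kind lexicographically. Put the monomial ones below those of rounds, and $\infty$ on top. By induction on $d$, the possible labels in dimension $d$ form a well-ordered set, labels decrease strictly along a resolution, and a label determines the codimension of its center.

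For a point $s\in S$, let $\tau(s)$ be the list of pairs (label, number of connected components) of the successive centers of the geometric fiber at $s$. This is the invariant of \cite{ENV}.
\end{voi}

\section{The homogenized ideal}\label{S:hom}

We keep the notation of \ref{V:chart}. The following is the glueing lemma of \cite[2.9]{W}, over a general base.

\begin{lem}\label{L:glue}
Let $(U,u)$ and $(U,v)$ be charts and $x\in M\cap U$. There are \'etale $S$-morphisms $p,q:V\to U$, with $x\in p(V)$, such that:

{\rm (a)} $p^*u=q^*v$, and $p^{-1}(H)=q^{-1}(H)$ for $H\in E_s^+$;

{\rm (b)} $p^*\cT=q^*\cT$ and $p^*\cH=q^*\cH$;

{\rm (c)} $p$ and $q$ agree on $\cV(h)$ for some section $h$ of $p^*\cT$.
\end{lem}

\begin{proof}
Shrink $U$, and choose $x_2,\dots,x_d$ so that both $(u,x_2,\dots,x_d)$ and $(v,x_2,\dots,x_d)$ are coordinates and the $x_i$ include equations of the members of $E^+_s$ through $x$. General $\bQ$-linear combinations of any coordinates will do for the remaining functions. Let $V$ be the fiber product of the two maps $U\to\bA^d_S$, with projections $p,q$. It contains the point $(x,x)$, because $u$ and $v$ vanish at $x$. We shrink $V$ around that point as needed. Then (a) holds.

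Since $p^*x_i=q^*x_i$, the subscheme where $p=q$ is defined by $h=q^*v-p^*v=p^*(u-v)$. It is equally defined by $q^*u-p^*u=q^*(u-v)$. Thus $h$ lies in both $p^*\cT$ and $q^*\cT$. This gives (c). It also gives $p^*\cT=q^*\cT$, since these ideals agree modulo $h$.

By Leibniz's rule, $(\Delta^k\cH)\cT^k$ is contained in a sum of ideals $(\Delta^iJ)\cT^l$ with $l\ge i$. Each of these lies in $\cH$; for $i\ge c'$, use $\cT^{c'}\subseteq\cH$. For $f\in\cH$, Taylor's formula in the coordinates $(v,x_2,\dots,x_d)$ gives
$$q^*f\equiv\sum_{k<c'}\frac{h^k}{k!}\,p^*\Bigl(\frac{\partial^kf}{\partial v^k}\Bigr)\pmod{h^{c'}}.$$
Hence $q^*\cH\subseteq p^*\cH$. The opposite inclusion follows by symmetry.
\end{proof}

\begin{lem}\label{L:persist}
Let $p,q:V\to U$ be \'etale and agree on $\cV(h)$. Let $C\subseteq U$ be a closed subscheme with $p^{-1}C=q^{-1}C\subseteq\cV(h)$. Let $p_1,q_1:V_1\to U_1$ be the induced morphisms between the blowing-ups, and write locally $h=eh_1$, where $e$ defines the exceptional divisor of $V_1$. Then $p_1$ and $q_1$ agree on $\cV(h_1)$.
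\end{lem}

\begin{proof}
Let $f_1,\dots,f_k$ generate $I(C)$ locally. The morphisms $p_1,q_1$ have homogeneous coordinates $p^*f_i/e$ and $q^*f_i/e$. Since $p^*f_i-q^*f_i\in(h)$, these agree modulo $h_1$. The compositions with $U_1\to U$ agree modulo $h$, hence also modulo $h_1$.
\end{proof}

\section{Algorithmic equiresolution}\label{S:eq}

We construct $\cK(B)$ and prove (i) and (ii) of Theorem \ref{T:main} by induction on $d$, and for fixed $d$ one term at a time. In particular we may assume that the terms already constructed induce on each fiber the beginning of its algorithmic resolution, apart from empty centers. Terms are labeled as in \ref{V:label}. We stop as soon as a term is not flat.

\begin{voi}\label{V:zero}\emph{The first term and the monomial terms.}
The ideals $\Delta^iI$ increase with $i$, so they stabilize at an ideal $\Delta^\infty I$. If $\cV(\Delta^\infty I)$ is not empty, it is the term $K_0$. On each fiber it is the union of the components on which $I$ vanishes. If it is flat, it is therefore \'etale over $W$, hence open and closed, and $I=0$ on it. It is then permissible, and we delete it. This finishes the case $d=0$.

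From now on $I$ vanishes on no component of a fiber, and \ref{V:round} applies. Whenever $c_j=0$, we take for $K_j$ the monomial center.
\end{voi}

\begin{voi}\label{V:constr}\emph{The terms of a round.}
Let a round begin at $s$. On any fiber that meets $M$, the divisors $E^-$ are those of the fiber's own resolution; this is a case of the remark in \ref{V:func} below. So (F2) gives a function $u$ on the fiber near any closed point of the fiber lying in $M$. We lift $u$ to a section of $\cT$. Being part of a coordinate system is an open condition, so we get a chart. Hence finitely many charts $(U_\alpha,u_\alpha)$ cover $M$.

Let $U=\coprod U_\alpha$ and $Z=\coprod Z_\alpha$, and let $B^*$ be the disjoint union of the inductive objects. It has dimension $d-1$, so $\cK(B^*)=(K_0^*,K_1^*,\dots)$ is defined.

Suppose that $K_s,\dots,K_{s+i-1}$ have been constructed, are flat, lie in the corresponding $\cV(\cT_k)$, and pull back over $U$ to $K^*_0,\dots,K^*_{i-1}$. Put $U_i=U\times_{W_s}W_{s+i}$. The underlying scheme of $B_i^*$ is the strict transform $Z_i\subseteq U_i$ of $Z$. If $\sg(B_i^*)=\emptyset$, the round is over, by (F3). Otherwise put
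\begin{equation}\label{E:L}
L_i=K_i^*\cap\cV(\cT_i)\cap\cV(\Delta^{c-1}\bar I_{s+i})\subseteq U_i .
\end{equation}
A center of $B^*$ need not be permissible for $B$ \cite[6.15]{N1}. The last two factors in \eqref{E:L} turn that failure into a failure of flatness.
\end{voi}

\begin{pro}\label{P:round}
{\rm (a)} $L_i$ and $K_i^*$ have the same scheme-theoretic fibers over $S$.

{\rm (b)} $L_i$ is the pull-back of a unique closed subscheme $K_{s+i}\subseteq W_{s+i}$ lying over $M$.

{\rm (c)} If $K_{s+i}$ is flat, then $L_i=K_i^*$, and $K_{s+i}$ is permissible for $B_{s+i}$ and satisfies $\bar I_{s+i}\subseteq I(K_{s+i})^c$.
\end{pro}

\begin{proof}
(a) By induction on $d$, a fiber of $K_i^*$ is empty or is an algorithmic center of a fiber of $B^*$. It is therefore reduced. By (F3) it lies in the other two subschemes of \eqref{E:L}.

(b) Apply Lemma \ref{L:glue} at the points of $M\cap U_\alpha\cap U_\beta$, for all pairs $(\alpha,\beta)$, and choose finitely many of the resulting schemes whose images cover these sets. Regard $p$ as a map to $U_\alpha$ and $q$ as a map to $U_\beta$. Form the disjoint union of these schemes and of a copy of $U$, on which $p=q=\mathrm{id}$ and $h=0$. We obtain \'etale surjections $p,q:V\to U$.

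By the lemma, $p^{-1}Z=q^{-1}Z$, and the two pull-backs of $B^*$ to this scheme are equal. No term becomes empty under a surjection. So (ii) in dimension $d-1$ shows that the two pull-backs of $K_k^*$ are equal for every $k\le i$. Thus $p$ and $q$ induce the same sequence of blowing-ups of $V$, with \'etale morphisms $p_i,q_i:V_i\to U_i$ and $p_i^*\cT_i=q_i^*\cT_i$.

The centers lie in $\cV(\cT_k)$, so Lemma \ref{L:persist} applies at each step, to the compositions with $U_k\to W_{s+k}$. It shows that $p_i$ and $q_i$, as morphisms to $W_{s+i}$, agree on $\cV(h_i)$, where $h_i$ is a local section of $p_i^*\cT_i$. In particular they agree on $\cV(p_i^*\cT_i)$.

Let $L'_\alpha$ be the part of $K_i^*\cap\cV(\cT_i)$ over $U_\alpha$. On a piece of $V_i$ belonging to $(\alpha,\beta)$ we get
$$p_i^{-1}L'_\alpha=q_i^{-1}L'_\beta=p_i^{-1}L'_\beta .$$
The second equality holds because both sides lie in $\cV(p_i^*\cT_i)$, where $p_i=q_i$. The maps $p_i$ are flat and cover all points over $M\cap U_\alpha\cap U_\beta$. Hence $L'_\alpha=L'_\beta$ over $U_\alpha\cap U_\beta$. The last factor in \eqref{E:L} is globally defined, so the pieces of $L_i$ glue. They lie over the closed set $M$, so the result is closed in $W_{s+i}$.

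(c) Write $K=K_{s+i}$. By (a) and Lemma \ref{L:nak}, $L_i=K_i^*$. So $K_i^*$ is flat, hence permissible for $B_i^*$. Since $Z_i$ is transversal to $E^+$, it follows that $K$ has normal crossings with $E^+$.

A member $H$ of $E^-$ through $x\in K$ is the strict transform of a member of $\Theta$. The inclusion $I(H)\subseteq\cT$ persists under the transformations, so $H$ contains $K$ near $x$. Now take the equations of all members of $E$ that contain $K$ near $x$, and complete them to a minimal system of generators of $I(K)$. Take the equations of the other members through $x$, all of which are in $E^+$, and complete them to coordinates on $K$. Together these are coordinates at $x$, and they show that $K$ has normal crossings with $E$.

By \eqref{E:taylor} and \eqref{E:L}, $\bar I_{s+i}\subseteq I(K)^c$. Hence $I_{s+i}\subseteq I(K)^\mu$ near $x$, with $\mu=c+\sum_{H\supseteq K}a_H$. On the fiber, $\bar I_{s+i}$ has order exactly $c$ along $K$. So $\mu$ is the generic order of $I_{s+i}$ along the fiber of $K$, and $\mu\ge b$ by (F3).
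\end{proof}

By (F1), applied to the fibers, and by induction on $d$, the labels of the terms decrease strictly. So the list is finite. Over a field $L_i=K_i^*$ by (a), and the construction is the VW-algorithm.

\begin{voi}\emph{Independence of the charts.}
Given two finite families of charts, use their union. Every resulting term $K_i^*$ has the support of the pull-back of the non-empty scheme $K_{s+i}$, so it meets the charts of the first family. By (ii) in dimension $d-1$, applied to an open immersion, its restriction to them is the $i$-th term computed from the first family alone. So the first family gives the same $K_{s+i}$ as the union, and so does the second.
\end{voi}

\begin{voi}\label{V:func}\emph{Functoriality.}
Let $B'$ be a pull-back of $B$ as in Theorem \ref{T:main}(ii). The term $\cV(\Delta^\infty I)$ commutes with pull-back. So do the orders $\nu_x$, the factorizations of \ref{V:round}, and the monomial center when its pull-back is not empty. An empty center only adds an empty divisor, which affects no later term.

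Consider a round of $B$. If $M$ has empty pull-back, so has every term of the round. Otherwise the corresponding transform of $B'$ has the same maximal order $c$. It may have reached that order earlier than $B$ did. However, the centers used for $B$ in the meantime lie where the order exceeds $c$, so they have empty pull-back. Thus $E^-$ and $E^+$ pull back to the corresponding lists for $B'$, up to empty members.

It follows that $B'$ begins a round with the same pair $(c,n)$. The ideals $J,\cT,\cH$ pull back to those of $B'$, and charts pull back to charts. The inductive object of $B'$ is thus a pull-back of $B^*$. Apply (ii) to it, by induction on the dimension, and use \eqref{E:L}. We find that the non-empty pull-backs of the terms of the round are the first terms of the round of $B'$. If the round of $B$ is completed, so is that of $B'$. This proves (i) and (ii) of Theorem \ref{T:main}.
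\end{voi}

The same argument controls the labels.

\begin{lem}\label{L:label}
Let $S'\to S$ be a base change under which $K_0,\dots,K_{j-1}$ stay non-empty, and suppose that $K_j$ is defined. If $K_j$ stays non-empty, it keeps its label. If it becomes empty, the term of index $j$ of $\cK(B_{S'})$ is absent or has a smaller label.
\end{lem}

\begin{proof}
No center before $K_j$ is omitted, so the positions of the divisors are unchanged. The statement is clear for the label $\infty$ and for monomial terms. In a round, if $M_j$ becomes empty, then $(c_j,n_j)$ drops or the singular set becomes empty. Otherwise $(c_j,n_j)$ is unchanged, and we apply induction on $d$ to $B^*$.
\end{proof}

\begin{voi}\emph{Proof of Theorem \ref{T:main}(iii).}
Let $S$ be artinian and local. We use three results of \cite{N1} about a round. A center is permissible for the transform of $(\cH,c')$ if and only if it is so for that of $(J,c')$ (7.4). This holds if and only if it is \emph{$t$-permissible}, that is, a permissible center contained in $M_j$ with $\bar I_j\subseteq I(C)^c$ (8.4). Such a center lies in $\cV(\cT_i)$ (6.9).

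The conditions $\cE_j$ of \cite[9.4--9.8]{N1}, which define $e_N(B)$, are of three kinds. In the monomial case they ask that the monomial center be permissible. This always holds, and that center is $K_j$.

If $M$ has components of codimension one, they ask that $\cV(\cT)$ be permissible for $(J,c')$ near those components. There $\cV(\cT)\subseteq Z$, and the two have the same fiber. So the condition forces $\cV(\cT)=Z$, by Lemma \ref{L:nak}, and $J\subseteq I(Z)^{c'}$. Then the ideal of $B^*$ is zero there, and $K_s=Z$ is flat. Conversely, if $K_s$ is flat, then $K_s=\cV(\cT)=Z$ there, and this center is $t$-permissible by Proposition \ref{P:round}.

In the remaining case they ask that the inductive objects of the charts be equisolvable, and that their centers up to the current one be permissible for the transforms of $(\cH,c')$. If this holds, induction on $d$ and (ii) identify these centers with the $K_i^*$. The three results above give $L_i=K_i^*$, so $K_{s+i}$ is flat and is the center of \cite{N1}. Conversely, suppose that all terms of $\cK(B)$ are flat. By Proposition \ref{P:round}, each $B^*$ is equisolvable and its centers are $t$-permissible. By induction on $d$, all the conditions $\cE_j$ hold. \qed
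\end{voi}

\begin{cor}\label{C:local}
Equisolvability is preserved by pull-back and is local for the smooth topology of $W$. An $S$-basic object is equisolvable if and only if its restrictions to all the rings $\cO_{S,s}/\mathfrak m_s^k$ are.
\end{cor}

\begin{proof}
If $B$ is equisolvable, the pull-back of $\cK(B)$ consists of flat terms and ends with an empty singular set. So it is all of $\cK(B')$. If a term is not flat at a point over $s$, then it is not flat on some member of any smooth cover. By the local criterion of flatness, it is also not flat over some $\cO_{S,s}/\mathfrak m_s^k$. Now apply Theorem \ref{T:main}(ii).
\end{proof}

Thus the infinitesimal definition of \cite[10.8]{N1} and \cite{N2} always yields an actual simultaneous resolution over $S$.

\section{Universal stratifications}\label{S:rep}

\begin{voi}\emph{Proof of Theorem \ref{T:rep}(i).}
Put $\mathfrak a_0=0$, and suppose that $\mathfrak a_j$ has been found for some $j<\ell$. Replace $A$ by $A/\mathfrak a_j$, so that $K_j$ is defined. By Theorem \ref{T:main}(ii), $e(B_{A'})\ge j+1$ if and only if $K_j\otimes_AA'$ is flat.

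Let $R$ be the ring of an affine open subset of $K_j$. Lift a basis of $R/\mathfrak m_AR$ to $R$. Since $\mathfrak m_A$ is nilpotent, we get a presentation of the $A$-module $R$ by free modules, possibly of infinite rank, whose matrix has entries in $\mathfrak m_A$. The module $R\otimes_AA'$ is flat if and only if the lifted elements form a basis of it, that is, if and only if all the entries map to zero. Let $\mathfrak a_{j+1}$ be generated by these entries, for the members of an affine cover of $K_j$. \qed
\end{voi}

\begin{voi}\emph{Proof of Theorem \ref{T:rep}(ii) and (iii).}
Every term is proper over its base, because it lies over $\sg(B)$. Its non-empty fibers are smooth, of a pure dimension determined by the label. So Lemma \ref{L:flat} applies to it.

We construct, for each $j$, a finite partition of $S$ into locally closed subschemes with these properties.

(1) Over each piece, the terms of index less than $j$ are flat and surjective. The pieces are the level sets of the first $j$ entries of $\tau$.

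(2) If $S'$ is connected and $B_{S'}$ is equisolvable, then $S'\to S$ factors through one piece.

For $j=0$ take $S$ itself. Given a piece $P$ at level $j$, we keep it if $\cK(B_P)$ has no term of index $j$. Otherwise let $K$ be that term, and stratify $P$ by Lemma \ref{L:flat} applied to $K$. If $S'\to P$ is as in (2), then $K_{S'}$ is empty or is a term of $\cK(B_{S'})$. In either case it is flat, so $S'$ maps to one stratum.

By Lemma \ref{L:label}, the strata over which $K$ is not empty satisfy (1) for $j+1$. Over the open stratum where $K$ is empty, the term of index $j$ is absent or has a smaller label, and we repeat the procedure there. The labels are well ordered, so finitely many repetitions suffice. This gives the partition at level $j+1$.

The pieces form a finitely branching tree, in which we end a branch when the list has no further term. An infinite branch would give an infinite decreasing sequence of labels. By K\"onig's lemma the tree is finite. Let the $S_\tau$ be its final pieces. Each $B_{S_\tau}$ is equisolvable, and so is every pull-back of it. Together with (2), applied to the connected components of $S'$, this proves the universal property. The universal property gives uniqueness.

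If $S$ is reduced and $\tau$ is locally constant, each connected component of $S$ is the underlying set of an open part of some $S_\tau$, hence equals it as a scheme. So $B$ is equisolvable. The converse is immediate from (ii). \qed
\end{voi}

\begin{exa}
Properness cannot be dropped. Let $S=\Spec\bQ[x,y]$, $W=\Spec\bQ[x^{\pm1},y,z]$, $I=(y,z)$, $b=1$ and $E=\emptyset$. The object is equisolvable over every line through the origin. A stratum through the origin, in a partition with the universal property, would contain all these lines. It would then be an open subscheme of $S$. But $K_0=\cV(y,z)$ is not flat over any neighborhood of the origin.
\end{exa}

\section{Families of ideals and varieties}\label{S:var}

A family of ideals $(W\to S,I,E)$ is called equisolvable if $(W\to S,I,1,E)$ is. In that case the total transform of $I$ on the last blowing-up is a monomial in divisors with normal crossings over $S$. A closed subscheme $X\subseteq W$ is called equisolvable if $(W\to S,I(X),\emptyset)$ is. Theorem \ref{T:rep}(ii), applied to the universal family, gives the following.

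\begin{cor}\label{C:hilb}
Let $W$ be a smooth equidimensional projective variety over $k$, and let $\mathrm{Hilb}$ be its Hilbert scheme for a given polynomial. The functor of equisolvable flat families, on all noetherian $k$-schemes, is represented by $\coprod\mathrm{Hilb}_\tau$. Here the $\mathrm{Hilb}_\tau$ are finitely many locally closed subschemes, supported on the level sets of $\tau$.
\end{cor}

\begin{cor}\label{C:def}
Equisolvability of $X\subseteq W$ depends only on $X\to S$. For a variety $X_0$ over $k$, the equisolvable deformations form a subfunctor of $\mathrm{Def}(X_0)$ that is relatively representable by closed immersions. If $\mathrm{Def}(X_0)$ has a hull $R$ in the sense of \cite{S}, the subfunctor has a hull $R/\mathfrak a$.
\end{cor}

\begin{proof}
First let $W\subseteq W'$ be a smooth hypersurface defined by a function $z$, and let $B,B'$ be the two objects attached to $X$. The object $B'$ begins with a round in which $c=c'=1$ and $J=\cT=\cH=I(X)$. The chart $(W',z)$ has inductive object $B$. If $K_i^*$ is flat, it is permissible, so $L_i=K_i^*$; the converse is Proposition \ref{P:round}(c). When this round is completed, the singular set of $B'$ is empty. Thus $B'$ is equisolvable if and only if $B$ is.

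Given embeddings in $W_1$ and $W_2$, embed $X$ diagonally in $W_1\times_SW_2$. Locally, lift the equations of the section $X\subseteq X\times_SW_2$. They define a smooth subscheme of $W_1\times_SW_2$, \'etale over $W_1$, in which $X$ is the inverse image of $X$. By the first paragraph and Corollary \ref{C:local}, the embeddings in $W_1$ and in $W_1\times_SW_2$ give the same notion. The same holds for $W_2$.

Since local embeddings always exist, the notion makes sense for any deformation of $X_0$. Theorem \ref{T:rep}(i), applied to a finite affine cover, gives relative representability. The ideals it provides in the rings $R/\mathfrak m_R^k$ are compatible, and they define $\mathfrak a$. The morphism from $\operatorname{Spf}R/\mathfrak a$ to the subfunctor is a base change of the one from $\operatorname{Spf}R$ to $\mathrm{Def}(X_0)$. So it is smooth, and bijective on tangent spaces.
\end{proof}

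\begin{pro}
Over $\mathbf C$, an infinitesimal deformation of a plane curve with only $A_n$ singularities is equisolvable if and only if it is \'etale locally trivial.
\end{pro}

\begin{proof}
Locally trivial deformations are equisolvable by Corollary \ref{C:local}. Conversely, Weierstrass preparation in the henselian local ring at an $A_n$ point gives an equation $y^2+P(x)$, with
$$P=x^{n+1}+a_{n-1}x^{n-1}+\dots+a_0,\qquad a_i\in\mathfrak m_A.$$
Here $c=2$ and $\cT=(y,P,P')$. The inductive object on $y=0$ has ideal $(P,P'^2)$, which restricts to $(x^{n+1})$ on the fiber. If $K_0$ is flat, it is a section $x=\xi$ that is permissible for this object. So $(x-\xi)^{n+1}$ divides $P$, and the two polynomials are equal. The coefficient of $x^n$ gives $\xi=0$, hence $P=x^{n+1}$.
\end{proof}

At a curve with only nodes and cusps, the stratum $\mathrm{Hilb}_\tau$ for $\bP^2$ therefore has the same completed local ring as the scheme of locally trivial deformations of \cite{Wa}. By Vakil's theorem \cite{Va}, every singularity of finite type over $\mathbf Z$, base changed to $\mathbf C$, occurs on those schemes up to smooth factors. So the same is true of our strata. In particular they can be non-reduced, and their reductions do not have the universal property of Corollary \ref{C:hilb}.

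\section{Other algorithms}\label{S:other}

As in \cite{ENV}, we now work with triples $(W,I,E)$, where $I$ vanishes on no component of $W$, and with total transforms. A \emph{principalization algorithm} assigns to each triple over a field of characteristic zero a sequence of blowing-ups that makes $I$ a monomial in the final list of divisors. Its centers lie over $\cV(I)$, have normal crossings with the divisors, and carry strictly decreasing labels that determine their codimension. The invariant $\tau$ is defined as in \ref{V:label}.

A \emph{projective family} is a triple $(W\to S,I,E)$ with $W\to S$ smooth and projective and $E$ having normal crossings over $S$, whose fibers are triples as above. A \emph{fiberwise resolution} is a sequence of blowing-ups, with centers having normal crossings with the divisors over $S$, that induces the algorithmic sequence on every fiber. Over a reduced base there is at most one.

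\begin{Def}\label{D:adm}
An algorithm is \emph{admissible} if it has the following two properties.

(a) Its centers are compatible with \'etale morphisms and field extensions, empty centers being omitted. The labels are preserved when the morphism is surjective.

(b) For a projective family over a smooth connected variety $S$, the function $\tau$ is constant if and only if the algorithmic centers of the total space are smooth over $S$. In that case they form a fiberwise resolution, and their labels are those of the fibers.
\end{Def}

The VW-algorithm with $b=1$ is admissible. Indeed it coincides with the algorithm of \cite{EV} by \cite{N2}, and (b) for the latter is the main theorem of \cite{ENV}; see also \cite{N2}.

We write $Y^+\to Y$ for the seminormalization of a variety. It is a finite bijection with trivial residue field extensions, and every such morphism from a variety onto a seminormal variety is an isomorphism. Its formation commutes with smooth base change, and every morphism from a seminormal scheme to $Y$ lifts uniquely to $Y^+$ (see \cite{GT}).

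\begin{voi}\emph{Proof of Theorem \ref{T:other}(i).}
Let $S'\to S$ be a resolution of singularities. By (b), there is a fiberwise resolution over $S'$. Its first center defines a morphism from $S'$ to the relative Hilbert scheme of $W/S$. Let $S''$ be the reduced image. By (a), $S''$ has exactly one geometric point over each geometric point of $S$. Being proper over $S$, it is finite, with trivial residue field extensions. Hence $S''=S$.

So the first center descends to a subscheme $C$, flat over $S$ with smooth fibers. In particular $C$ is reduced. If the fiber of a divisor $H\in E$ contains the fiber of $C$ near $x$, then over $S'$ the divisor $H$ contains $C$ near every point above $x$. Since $S'\to S$ is proper and surjective and $C$ is reduced, $H$ contains $C$ near $x$. The choice of coordinates in Proposition \ref{P:round}(c) now shows that $C$ has normal crossings with $E$. Blow up $C$ and repeat. \qed
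\end{voi}

\begin{voi}\label{V:data}\emph{Some binary forms.}
Fix $r\ge4$ and put $m=r(r+1)/2$. Let $\mathfrak M\subseteq\bA_\bQ^{r-3}$ be the set of $a=(a_4,\dots,a_r)$ such that $0,1,a_4,\dots,a_r$ are distinct. Put
$$f_a=y\,x^2(x-y)^3\prod_{i=4}^r(x-a_iy)^i .$$
The roots of $f_a$ are ordered by their multiplicities. So $(g,a)\mapsto g\cdot f_a$ is an immersion of $\mathrm{PGL}_2\times\mathfrak M$ in the projective space $\bP^m$ of binary forms of degree $m$.

Let $\Sigma\subseteq\mathfrak M$ be a locally closed subvariety. Let $\sigma$ be a regular function on $\Sigma^+$ that is nowhere equal to $0$, $1$ or any $a_i$. Let $Y\subseteq\bP^m$ be the closure of $\mathrm{PGL}_2\times\Sigma$. The group acts on $Y^+$, which contains $\mathrm{PGL}_2\times\Sigma^+$ as an open set. Let $\Xi\subseteq Y^+\times\bP^1$ be the closure of the orbit of the graph of $[\sigma:1]$. It is invariant, and it is a section over that open set.

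For the ideal $(f_a)$ in the plane, with $b=1$ and $E=\emptyset$, the first center is the origin. Its label is $\lambda_*=(m,0,m!,0,\infty)$. Any center with this label has codimension two, and $\bar I$ has order exactly $m$ at all its points. This label involves no positions of divisors, so it is preserved by all \'etale pull-backs.
\end{voi}

\begin{voi}\label{V:exotic}\emph{An algorithm in three runs.}
Given a triple, first run the VW-algorithm. If no center has label $\lambda_*$, stop.

Otherwise let $D\subseteq W_j$ be that center, and let $F\to D$ be its exceptional divisor, a $\bP^1$-bundle. Consider the map
$$\bar I_j\longrightarrow I(D)^m/I(D)^{m+1}=\operatorname{Sym}^m\bigl(I(D)/I(D)^2\bigr),$$
which is nonzero at every point of $D$. Let $D_Y\subseteq D$ be the largest closed subscheme over which its image is a line subbundle whose local classifying maps to $\bP^m$ factor through $Y$. It is defined by $2\times2$ minors and the equations of $Y$, so its formation commutes with base change. It does not depend on the trivializations, since $Y$ is invariant.

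Let $D^\circ$ be the union of the components of $D$ contained in $D_Y$. As $D^\circ$ is regular, its classifying maps lift uniquely to $Y^+$. Hence $\Xi$ defines a closed subscheme $\Xi_D$ of $F\times_DD^\circ$.

The second run applies the VW-algorithm to the total transform of the ideal of $G=F\times_DD_Y\subseteq W_{j+1}$. The third applies it to the total transform of the ideal of $\Xi_D$. Each run starts where the previous one ended and keeps all its divisors. A center is labeled by its run and its VW-label, earlier runs being larger. All new centers lie over $D$, and $I$ remains a monomial.
\end{voi}

\begin{pro}
The algorithm of \ref{V:exotic} is admissible.
\end{pro}

\begin{proof}
Property (a) is clear from the construction. For (b), take a projective family over a smooth connected $S$ that satisfies one of the two conditions. We apply (b) for the VW-algorithm to the three runs in turn. This is legitimate once we know that the ideal treated in each run restricts on the fibers to the ideal treated there.

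After the first run, $D$ is smooth over $S$ and restricts to the centers with label $\lambda_*$ of the fibers. If there is no such center, we are done. The schemes $D_Y$ and $G$ restrict correctly, so (b) applies to the second run. On the resulting scheme $W'$, the total transform of $I(G)$ is a monomial in divisors with normal crossings over $S$.

We claim that $D^\circ$ restricts correctly. Suppose that a component $D_1$ of $D$ is not contained in $D_Y$, while a component $D_2$ of a fiber of $D_1$ is. Let $F'\subseteq W'$ be the prime divisor corresponding to $F\times_DD_1$. It is a component of one of the divisors of $W'$. It occurs with exponent $0$ in the total transform of $I(G)$, and with exponent $1$ in that of $I(F)$. It maps onto $D_1$, so it contains a point $x$ over $D_2$. Near $x$ the two monomials have the same restriction to the fiber, because $G$ and $F$ coincide over $D_2$. This contradicts normal crossings over $S$, and proves the claim.

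By uniqueness of liftings to $Y^+$, the scheme $\Xi_D$ also restricts correctly. So (b) applies to the third run.
\end{proof}

\begin{voi}\emph{Proof of Theorem \ref{T:other}(ii) and (iii).}
Over $\Sigma$, consider the family of curves $f_a(x,y)=0$ in $\bP^2$, with $E=\emptyset$. On each fiber the first center is the vertex, and $D=D_Y=D^\circ$. After this blowing-up, the total transform of the curve is a normal crossings divisor, made of $F$ and $r$ disjoint curves.

All the ideals that occur in the rest of the first run and in the second run are monomial in coordinates adapted to this divisor or its total transforms, with exponents independent of $a$. The rules of Section \ref{S:alg} depend only on such \'etale local data. So the centers are components and double points of these divisors, and their labels and numbers of components do not depend on $a$. The third run blows up the single point $[\sigma(a):1]$ of $F$, which lies on no other divisor. Thus $\tau$ is constant on $\Sigma$.

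Suppose that there is a fiberwise resolution over $\Sigma$. Its last center is smooth over $\Sigma$ with one reduced point in each fiber, so it is a section. Projecting it to $F=\bP^1\times\Sigma$ shows that $\sigma$ is a regular function on $\Sigma$.

For (ii), take a closed point where $\Sigma$ is not seminormal, an affine neighborhood embedded in some $\bA^{r-3}$, and a function $\sigma$ on its seminormalization that does not belong to the local ring of that point. Add suitable rational constants to the coordinates and to $\sigma$, and shrink the neighborhood. We are then in the situation of \ref{V:data}, and no fiberwise resolution exists.

For (iii), take $r=5$. Let $\Sigma$ be a neighborhood of $(2,3)$ in the union of the two tangent curves
$$t\mapsto(2+t,\,3),\qquad t\mapsto(2+t,\,3+t^2).$$
Let $\sigma=-1$ on the first and $\sigma=-1+t$ on the second. These values agree at $t=0$, so $\sigma$ is regular on $\Sigma^+$. The two families over the $t$-line have constant $\tau$, hence fiberwise resolutions. They are equal modulo $t^2$, and so are their first centers. Their last centers project to the sections $-1$ and $-1+t$ of $F$, which differ modulo $t^2$. \qed
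\end{voi}

\section{Appendix: two results on flatness}

\begin{lem}\label{L:nak}
Let $K\subseteq K'$ be a closed immersion of schemes of finite type over $S$, with the same scheme-theoretic fibers. If $K$ is flat, then $K=K'$.
\end{lem}

\begin{proof}
Let $N$ be the ideal of $K$ in $K'$. By flatness, $N\otimes k(s)$ is the ideal of $K_s$ in $K'_s$, which is zero. Apply Nakayama's lemma.
\end{proof}

\begin{lem}\label{L:flat}
Let $K\to S$ be proper, and suppose that its non-empty fibers are smooth of one and the same pure dimension. Let $n(s)$ be the number of connected components of the geometric fiber at $s$. The level sets of $n$ are finite in number and carry structures of locally closed subschemes $S_n$ such that $K_{S'}$ is flat over $S'$ if and only if $S'\to S$ factors through $\coprod S_n$.
\end{lem}

\begin{proof}
First let $S$ be the spectrum of a discrete valuation ring, and let $K'$ be the scheme-theoretic closure of the generic fiber. It is flat, so its special fiber has the same pure dimension as that of $K$, or is empty. The special fiber of $K$ is smooth, so that of $K'$ is a union of its connected components, also as a scheme. Thus $K'$ is smooth and proper, and its geometric fibers have equally many components. Hence $n$ does not decrease under specialization. By Lemma \ref{L:nak}, it is constant if and only if $K'=K$, that is, if and only if $K$ is flat.

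In general $n$ is constructible \cite[9.7.9]{EGA}. By the case just treated it is upper semicontinuous, so its level sets are locally closed. Let $P_n$ be a level set with its reduced structure. By the valuative criterion of flatness \cite[11.8.1]{EGA}, $K$ is flat over $P_n$.

Since $K$ is proper, the functor of base changes that make it flat is represented by a monomorphism of finite type $S^\flat\to S$ \cite[I, 4.3.1]{RG}. Over $S^\flat$ the scheme $K$ is smooth and proper, so $n$ is locally constant and $S^\flat=\coprod S_n$. The surjection $P_n\to S_n$ has as composite a closed immersion of $P_n$ in the open set $\{s:n(s)\le n\}$. So $S_n$ is proper over that open set. A proper monomorphism is a closed immersion.
\end{proof}

\end{document}
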